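\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{Rem}{Remark}

\def\C{\mathbb{C}}
\def\Ch{\widehat{\mathbb{C}}}
\def\ii{\mathbf{i}}
\def\eps{\varepsilon}
\def\Mod{\mathrm{Mod}}
\def\Conf{\mathrm{Conf}}

\title{Shears and pencils on hyperelliptic Lefschetz fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fuller constructed genus $g$ Lefschetz pencils on $4$-manifolds $X'_{g,h}[i]$, and used Kirby calculus and band moves to identify these manifolds with fiber sums of genus $h$ hyperelliptic Lefschetz fibrations. We give a short proof of his theorem, for all values of the parameters, that needs no diagrams. The pencil and the fibration come from the two projections of a single branch surface in $S^2\times S^2$. One projection is a small shear of the other, and the long vanishing cycles of the pencil are read from a quadratic equation.
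\end{abstract}

\maketitle

\section{Introduction}

In \cite{BHM}, R.~\.{I}nan\c{c} Baykur, Kenta Hayano, and Naoyuki Monden used unchaining surgery to write down a doubly indexed family of Lefschetz pencils, whose total spaces Terry Fuller showed to be elliptic surfaces \cite{F1}. Fuller extended both results in \cite{F2}. For $1\le h<g$ he defined genus $g$ pencils with $2(i+1)$ base points on manifolds $X'_{g,h}[i]$. He proved that each of these manifolds is either $\Sigma_h\times S^2$ or a fiber sum of copies of two genus $h$ fibrations $Z_h$ and $H_h$. His argument draws $X'_{g,h}[i]$ as a double branched cover, locates the exceptional sections by handle slides, and standardizes the branch surface by an inductive sequence of the band moves of \cite{HKM}. It passes through some twenty diagrams, and we know of no other proof.

Here we build one manifold that visibly carries both structures, so that no diffeomorphism has to be found. The branch surface of a hyperelliptic genus $h$ fibration is the graph of a $(2h+2)$-valued function $\xi$ of the base coordinate $w$. We give this function $2g-2h$ simple poles and $i+1$ points at which all of its sheets meet, and replace the projection $w$ by
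$$z=w-\eps\xi .$$
Where $\xi$ is bounded, this changes very little, which explains why the genus $h$ monodromy reappears as a subword of the genus $g$ monodromy. Each pole contributes one more sheet and two more critical points, and each point where the sheets meet contributes two base points. The result is exactly Fuller's pencil.

The idea of working in the base of a double cover is taken from \cite{F1,F2}. Building a surface from its braid monodromy is standard (see \cite{Rudolph}), as is the use of both rulings of $S^2\times S^2$ to fiber a double cover in two ways (see \cite{GS}). Shearing a projection is a known method for passing from a special to a generic braid monodromy of a plane curve. It is used by Artal Bartolo, Carmona Ruber, Cogolludo, and Tokunaga in \cite[\S5]{ACCT}, and is developed systematically, including for vertical asymptotes, in \cite{ACO}. Our contribution is to observe that Fuller's pencils arise in this way, and to find a real model in which their vanishing cycles appear exactly as he lists them.

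Section~\ref{sec:sums} recalls the fiber sums. In Section~\ref{sec:manifolds} we define $X'_{g,h}[i]$ and construct the branch surface, and in Section~\ref{sec:theorem} we compute the monodromy of $z$ and deduce the theorem. The last section contains two remarks. No result of \cite{BHM,F1,F2} is used in the proofs.

General background may be found in \cite{GS} and \cite{FM}. We rely on the fact that a Lefschetz fibration over $S^2$, or a Lefschetz pencil, of genus at least $2$ is determined up to isomorphism by the Hurwitz equivalence class of its monodromy factorization \cite{Kas,Matsumoto,BH}. The same holds for relatively minimal genus $1$ fibrations with at least one singular fiber \cite{Moishezon}. We allow two nodes in one fiber, since a perturbation separates them.

We write $\Sigma_g^b$ for a genus $g$ surface with $b$ boundary components, $\Ch$ for the Riemann sphere, and $\ii=\sqrt{-1}$. Braids and mapping classes are composed from right to left. Accordingly, a factorization read from left to right lists the vanishing paths in clockwise order about the reference point.

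\section{The hyperelliptic fiber sums}\label{sec:sums}

Fix $h\ge1$ and put $m=2h+2$. Regard $\Sigma_h$ as the double cover of $\Ch$ branched at $m$ real points, numbered from left to right. The segment from the $a$th point to the next one lifts to a curve $c_a$, and the counterclockwise half twist $\sigma_a$ about this segment lifts to the Dehn twist $t_{c_a}$. In the braid group $B_m$, set
$$\alpha=\sigma_1\cdots\sigma_{m-1},\qquad \beta=\sigma_{m-1}\cdots\sigma_1 .$$
The full twist $\theta=\alpha^m=\beta^m$ is central. The braid $\alpha\beta$ lifts to the hyperelliptic involution, which commutes with every $t_{c_a}$ \cite{FM}.

For a word $W$ in the $\sigma_a$, let $\widetilde W$ be the corresponding word in the $t_{c_a}$. The fibrations $Z_h$ and $H_h$ are defined by the lifts of $\alpha^m$ and $(\alpha\beta)^2$. The untwisted fiber sum $Z_h(q)\,\#_f\,H_h(r)$ is defined by the lift of $\alpha^{mq}(\alpha\beta)^{2r}$; a summand with zero copies is left out. The rearrangement in the next proof is that of \cite[Lemma 1]{F2}.

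\begin{Lem}\label{lem:sums}
Let $Y\to S^2$ be a genus $h$ Lefschetz fibration with monodromy $\widetilde W$, where $W=\alpha^{mq}\alpha^{2r}\beta^{2r}$ and $q,r\ge0$. If $(q,r)\neq(0,0)$, then $Y\cong Z_h(q)\,\#_f\,H_h(r)$. If $q=r=0$ and the fibration has a section, then $Y\cong\Sigma_h\times S^2$.
\end{Lem}

\begin{proof}
Hurwitz moves carry a letter $t_{c_a}$ across the lift of the block $\alpha\beta$ without changing either, because the letter commutes with the product of the block. So we may move the middle block of $\alpha^{k-1}(\alpha\beta)\beta^{k-1}$ to the end. By induction the lifts of $\alpha^k\beta^k$ and $(\alpha\beta)^k$ are Hurwitz equivalent, which gives the first claim. In the second case $Y$ is a surface bundle over $S^2$ with a section. It is trivial because the identity component of the diffeomorphism group of $\Sigma_h$ with a marked point is contractible for $h\geq1$ \cite{EE}.
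\end{proof}

\section{The pencils on $X'_{g,h}[i]$}\label{sec:manifolds}

Let $g>h$, write $2g+2=pm+2r$ with $p>0$ and $0\le r\le h$, and let $0\le i\le 2p-1$. We abbreviate
$$N=2g-2h,\qquad n=i+1,\qquad W=\alpha^{m(2p-n)}\alpha^{2r}\beta^{2r}.$$
Since $N=(p-1)m+2r$, in $B_m$ we have
\begin{equation}\label{eq:W}
W=\alpha^N\beta^N\theta^{2-n}.
\end{equation}

The vanishing cycles are given by figures in \cite{F2}; we specify them through their projections to the sphere. Regard $\Sigma_g$ as the double cover of $\Ch$ branched at $m+N$ points of a real interval $I$, and let $A$ be a round disk containing just the first $m$ of them. Choose points $u_1,\dots,u_n$ outside $A\cup I$, and join them to $\partial A$ by disjoint arcs that miss $I$ and the interior of $A$. Number them so that, going clockwise around $\partial A$ from $I$, one meets the arcs to $u_n,\dots,u_1$ in this order. Any two such choices differ by a diffeomorphism of the sphere. Deleting small disks about the preimages of the $u_k$ gives $\Sigma_g^{2n}$, which contains the following curves.
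\begin{itemize}
\item The curves $c_1,\dots,c_{m-1}$ lie over segments in $A$, as before.
\item For $1\le j\le N$, the curves $d_j$ and $e_j$ lie over the arcs from the $j$th to the $(j+m)$th branch point that run just below $I$ and just above $I$, respectively.
\item For $1\le k\le n$, the curves $x_k$ and $x_k'$ are the two lifts of the boundary of a regular neighborhood of the union of $A$ and the arc to $u_k$. To label them, cut the sphere along the slits joining the first branch point to the second, the third to the fourth, and so on. Then all $x_k$ lie in one sheet and all $x'_k$ in the other.
\end{itemize}
The manifold $X'_{g,h}[i]$ is the total space of the Lefschetz pencil with monodromy factorization
\begin{equation}\label{eq:pencil}
\Delta=(t_{d_1}\cdots t_{d_N})(t_{e_N}\cdots t_{e_1})(t_{x_n}\cdots t_{x_1})(t_{x'_n}\cdots t_{x'_1})\,\widetilde W
\end{equation}
in $\Mod(\Sigma_g^{2n})$, where $\Delta$ is the boundary multitwist. Our construction will prove this relation along the way.

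\begin{Rem}
This is Equation (1) of \cite{F2}. The half twists about the arcs under $d_j$ and $e_j$ are the long bands of that paper,
\begin{align*}
\tau_j&=(\sigma_j^{-1}\cdots\sigma_{j+m-2}^{-1})(\sigma_{j+m-1}\cdots\sigma_j),\\
\upsilon_j&=(\sigma_{j+m-1}^{-1}\cdots\sigma_{j+1}^{-1})(\sigma_j\cdots\sigma_{j+m-1}).
\end{align*}
The $x_k$ are the curves of the iterated lantern relation $t_{x_n}\cdots t_{x_1}t_\delta=t_a^{n-1}t_b\,t_{\delta_1}\cdots t_{\delta_n}$ used there. Here $a$, $b$, $\delta$ and $\delta_k$ lie in one sheet, over circles around the first $m$ branch points, the last $N$, all of them, and $u_k$.
\end{Rem}

\subsection{A multivalued function}

Write $W=\sigma_{a_1}\cdots\sigma_{a_s}$. Take $u_n=\infty$, and place points $u_{n-1},\dots,u_1,v_1,\dots,v_s$ in clockwise order on the part of the unit circle in the open second quadrant. Call $1,\dots,N$, the $u_k$, and the $v_l$ the \emph{special points} of $\Ch$. Let $\Gamma$ be the union of the rays $[0,N]$, $[0,u_k]$ and $[0,v_l]$, where $[0,u_n]$ means the negative real axis. Choose small disjoint round disks centered at the special points, each meeting only one ray, and let $K$ be the closure of their complement.

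On a neighborhood of each disk, away from its center, define a set $\Xi(w)$ of $m$ distinct complex numbers as follows.
\begin{itemize}
\item[(A)] Near $j\in\{1,\dots,N\}$, take $1/(w-j)$ together with $m-1$ constants in $(-1,1)$.
\item[(B)] Near $u_k$, take $\lambda(1-w/u_k)$ for $\lambda=1,\dots,m$. For $k=n$, take $\lambda w$ instead.
\item[(C)] Near $v_l$, take $\pm\sqrt{1-w/v_l}$ together with $a_l-1$ constants in $(-\infty,-1)$ and $m-a_l-1$ constants in $(1,\infty)$.
\end{itemize}
All of these numbers are real when $w\in\Gamma$. Let $\Conf_m$ be the space of $m$-element subsets of $\C$. The real configurations form a contractible subspace, so a path between two of them defines an element of $B_m$.

\begin{Lem}\label{lem:extend}
The map $\Xi$ extends smoothly to $K\to\Conf_m$ so as to be real along $\Gamma$ and constant near $0$.
\end{Lem}

\begin{proof}
Extend $\Xi$ over $\Gamma\cap K$ through real configurations, constant near $0$, and then over a neighborhood. Cutting $K$ along $\Gamma$ leaves a disk, so it suffices to check that the braid traced along the boundary of this disk is trivial.

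Go counterclockwise around the chain of disks centered at $1,\dots,N$. On each lower semicircle, $1/(w-j)$ moves from the far left to the far right, passing above the constants, and traces $\alpha^{-1}$. On each upper semicircle it returns below them and traces $\beta^{-1}$. The chain thus contributes $\beta^{-N}\alpha^{-N}$. The positively oriented boundaries of the other disks contribute $\theta^{-1}$ at $\infty$, $\theta$ at each finite $u_k$, and $\sigma_{a_l}$ at $v_l$. Taking the rays in clockwise order, the product is $\beta^{-N}\alpha^{-N}\theta^{n-2}W$, which is trivial by \eqref{eq:W}.
\end{proof}

\subsection{A branched cover with two projections}

For small $\eps>0$, let $C\subset\Ch\times\Ch$ be the closure of
$$\{(z,w)\ :\ w\text{ is not special and } z=w-\eps\xi\text{ for some }\xi\in\Xi(w)\}.$$
Over the disks, $C$ is a complex curve. The sheet with a pole at $j$ has equation
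\begin{equation}\label{eq:quadratic}
(w-j)(w-z)=\eps,
\end{equation}
and passes smoothly through $(\infty,j)$. Near $(u_k,u_k)$ the surface consists of $m$ distinct lines,
\begin{equation}\label{eq:lines}
z-u_k=(1+\eps\lambda/u_k)(w-u_k)\quad(k<n),\qquad 1/w=(1-\eps\lambda)/z\quad(k=n),
\end{equation}
none of them parallel to an axis. Everywhere else $C$ is smoothly embedded.

Let $R$ be the blow-up of $\Ch\times\Ch$ at the $n$ points $(u_k,u_k)$, with exceptional spheres $E_k$. Let $\widetilde C$ and $S_k$ be the proper transforms of $C$ and of $\{w=u_k\}$. Then $\widetilde C$ is a closed embedded surface, which we orient using $w$. The $S_k$ are disjoint spheres of square $-1$; they miss $\widetilde C$ and are sections of $z$.

\begin{Prop}\label{prop:cover}
For small $\eps$ there is a double cover $X\to R$ branched along $\widetilde C$, with the following properties.
\begin{itemize}
\item[(a)] The map $z\colon X\to\Ch$ is a genus $g$ Lefschetz fibration, and the $S_k$ lift to $2n$ disjoint sections of square $-1$.
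\item[(b)] If $X'$ is obtained by blowing down these sections, then $w$ induces a genus $h$ Lefschetz fibration on $X'$ with monodromy $\widetilde W$. It has a section if $W$ is empty.
\end{itemize}
\end{Prop}

\begin{proof}
The map $w|_{\widetilde C}$ has degree $m$, with one simple branch point over each $v_l$ and no others. Over the compact set $K$ the sheets $\xi$ have bounded derivatives, so there $z=w-\eps\xi$ is an orientation-preserving local diffeomorphism for small $\eps$. Over the disks, the formulas show that $z|_{\widetilde C}$ has only the following critical points, all nondegenerate.
\begin{itemize}
\item On the sheet \eqref{eq:quadratic} there are two, $w=j\pm\ii\sqrt\eps$, with values $z=j\pm2\ii\sqrt\eps$.
\item On the component $z=v_l(1-\xi^2)-\eps\xi$ there is one, with value $z=v_l+\eps^2/(4v_l)$.
\end{itemize}
Counting preimages of $\infty$ shows that $z|_{\widetilde C}$ has degree $m+N=2g+2$.

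The fibers of $z$ and $w$ and the spheres $E_k$ generate $H_2(R)$, and their intersection numbers with $\widetilde C$ are $m+N$, $m$ and $m$. These are even, so the double cover exists. Over a critical point of $z|_{\widetilde C}$ it has the form $z=w^2-y^2$ in suitable complex coordinates, which is a Lefschetz singularity. The only other critical points of $z$ on $X$ lie over the nodes of the $n$ reducible fibers of $R$. These nodes miss $\widetilde C$, so each lifts to two nodes. The cover is trivial near each $S_k$, and (a) follows.

The fiber of $w\colon R\to\Ch$ over $u_k$ is $E_k\cup S_k$. Blowing down the $S_k$ therefore turns $w$ into an $S^2$-bundle, in which $E_k$ becomes a fiber transverse to $\widetilde C$. The double cover of this bundle is $X'$. Thus $w$ is a genus $h$ Lefschetz fibration on $X'$ with critical values $v_1,\dots,v_s$. In the fiber coordinate $\xi=(w-z)/\eps$, the branch points over $w$ form the set $\Xi(w)$. Along $[0,v_l]$ they stay real, and at the end the $a_l$th collides with the next. So the vanishing cycles are $c_{a_1},\dots,c_{a_s}$, in clockwise order. If $s=0$, then $w|_{\widetilde C}$ is unbranched, and any component of $\widetilde C$ lifts to a section.
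\end{proof}

\section{From fibrations to pencils}\label{sec:theorem}

We can now state Fuller's result \cite[Theorem 8]{F2}.

\begin{Thm}\label{thm:main}
Suppose that $1\le h<g$, that $2g+2=p(2h+2)+2r$ with $p>0$ and $0\le r\le h$, and that $0\le i\le 2p-1$. Then $X'_{g,h}[i]$ is diffeomorphic to
\begin{itemize}
\item[(a)] $Z_h(2p-1-i)\,\#_f\,H_h(r)$ if $i<2p-1$, the second summand being absent when $r=0$;
\item[(b)] $H_h(r)$ if $i=2p-1$ and $r>0$;
\item[(c)] $\Sigma_h\times S^2$ if $i=2p-1$ and $r=0$.
\end{itemize}
\end{Thm}

\subsection{A monodromy lemma}

By Proposition~\ref{prop:cover}(a), $z$ defines a pencil on $X'$ with $2n$ base points. It remains to recognize it.

\begin{Lem}\label{lem:monodromy}
For small $\eps$, the pencil $z$ on $X'$ has monodromy factorization \eqref{eq:pencil}.
\end{Lem}

\begin{proof}
A regular fiber of $z$ is the double cover of the $w$-sphere branched along the $(m+N)$-point set $C_z=\{w:(z,w)\in C\}$. The sections meet it over the fixed points $w=u_k$.

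For $z$ outside the disk about $j$, Equation \eqref{eq:quadratic} has a root $w=j+O(\eps)$, which we call \emph{stationary}. For $z\in K$, the implicit function theorem applied to $w=z+\eps\xi(w)$ gives $m$ further points
\begin{equation}\label{eq:cluster}
w=z+\eps\xi+O(\eps^2),\qquad \xi\in\Xi(z),
\end{equation}
uniformly in $z$. We call these the \emph{cluster}. They lie in a disk $A_z$ centered at $z$, of radius a fixed multiple of $\eps$. Thus for $z\in K$ the set $C_z$ consists of the cluster and the $N$ stationary points.

We use $z=0$ as the reference point. The set $C_0$ is real, and together with $A=A_0$ and the arcs $[0,u_k]\setminus\operatorname{int}A$ it forms the configuration that defines the curves of Section~\ref{sec:manifolds}. Let $\gamma_j^{\pm}$ be the path that follows the real axis from $0$ to $j$ and then goes vertically to $j\pm2\ii\sqrt\eps$. After being pushed apart, the paths
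$$\gamma_1^+,\dots,\gamma_N^+,\ \ \gamma_N^-,\dots,\gamma_1^-,\ \ [0,u_n],\dots,[0,u_1],\ \ [0,v_1],\dots,[0,v_s]$$
form a system of vanishing paths in clockwise order. (The end of $[0,v_l]$ is moved slightly to reach the critical value.) We treat the three kinds of path in turn.

\smallskip
\emph{The paths $\gamma_j^\pm$.}
For $z$ in the disk about $j$, the set $C_z$ consists of $N-1$ stationary points, both roots of \eqref{eq:quadratic}, and the points $z+\eps\lambda$, where $\lambda$ runs over the constants in (A).

For every $z\in[0,N]$, all points of $C_z$ are real. Indeed, \eqref{eq:quadratic} has positive discriminant, and the remaining points solve $w=z+\eps\xi(w)$ for sheets $\xi$ that are real on the real axis. The points also remain distinct, since $[0,N]$ contains no critical value. So transport along $[0,N]$ only slides them along the real axis, preserving their order.

Now let $z=j+2\ii t$ with $t$ real and $|t|\le\sqrt\eps$. The nonstationary points are
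$$j+\ii t\pm\sqrt{\eps-t^2}\qquad\text{and}\qquad j+2\ii t+\eps\lambda .$$
At $t=0$ the first two are the $j$th and $(j+m)$th points of $C_z$, and the other $m-1$ lie between them. For $t>0$ the horizontal segment joining the first two passes below the other $m-1$, and it shrinks to a point as $t\to\sqrt\eps$. Hence the vanishing cycle of $\gamma_j^+$ is $d_j$. For $t<0$ the segment passes above them, so the vanishing cycle of $\gamma_j^-$ is $e_j$.

\smallskip
\emph{The paths $[0,u_k]$.}
By \eqref{eq:lines}, as $z\to u_k$ the cluster and the marked point $u_k$ converge in $R$ to smooth points of the singular fiber lying on $E_k$. The stationary points and the other marked points converge to the other component. So the circle that collapses to the node is a round circle about $u_k$ enclosing the cluster. When $z$ is the point where the ray enters the disk about $u_k$, this circle bounds a regular neighborhood of $A_z\cup[z,u_k]$. Transport back to $0$ slides $A_z$ along the ray, and turns the circle into the boundary of a regular neighborhood of $A\cup[0,u_k]$. The two vanishing cycles in $X$ are its lifts $x_k$ and $x_k'$.

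\smallskip
\emph{The paths $[0,v_l]$.}
Let $z$ follow the ray to the disk about $v_l$, go once around its boundary, and return. The disk $A_z$ is translated along this loop, and it neither meets nor encircles a stationary point or any $u_k$. So the monodromy is supported in $A$, where it is the braid traced by the cluster. By \eqref{eq:cluster} this is the braid traced by $\Xi$, namely $\sigma_{a_l}$. The loop encloses one critical value, whose vanishing cycle is therefore $c_{a_l}$.

\smallskip
The sections have square $-1$, so we have found the factorization
$$\Delta=(t_{d_1}\cdots t_{d_N})(t_{e_N}\cdots t_{e_1})(t_{x_n}t_{x'_n})\cdots(t_{x_1}t_{x'_1})\,\widetilde W .$$
Every unprimed curve $x_k$ is disjoint from every primed one, so commuting factors turns this into \eqref{eq:pencil}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

By Lemma~\ref{lem:monodromy}, $X'$ is diffeomorphic to $X'_{g,h}[i]$. By Proposition~\ref{prop:cover}(b), it is also a genus $h$ Lefschetz fibration with monodromy $\widetilde W$, and it has a section if $W$ is empty. Lemma~\ref{lem:sums}, with $q=2p-1-i$, now gives (a), (b) and (c). \qed

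\section{Remarks}

\subsection{Other words}
The integers $p$ and $r$ entered the construction only through \eqref{eq:W}. Let $N>0$ be even, let $n\ge1$, and let $W$ be any product of conjugates of the $\sigma_a$ that satisfies \eqref{eq:W}. In Lemma~\ref{lem:extend}, let $\Xi$ trace the appropriate conjugating braid along $[0,v_l]$, rather than remain real. The proofs of Proposition~\ref{prop:cover} and Lemma~\ref{lem:monodromy} then show that \eqref{eq:pencil} is the monodromy of a pencil on a genus $h$ fibration with monodromy $\widetilde W$.

\subsection{Locating the genus $h$ fiber}
The preimage of $E_k$ in $X'$ is a regular fiber of $w$. It is also a component of the member of the pencil with vanishing cycles $x_k$ and $x'_k$. Thus the fiber of the fiber sum can be seen directly in Fuller's pencil, as the genus $h$ component cut off by any one of these pairs.

\end{document}
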